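\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\a{\alpha}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{>0}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\OB}{\mathring{\mathcal{B}}}
\newcommand{\OZ}{\mathring{\mathcal{Z}}}
\newcommand{\ul}{\underline}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Twisted products without thickening]{Total positivity in twisted products of flag varieties without thickening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bao and He proved that the totally nonnegative part of a twisted product of Kac-Moody flag varieties is a union of explicitly parametrized cells, that the closures of these cells are topological manifolds with boundary, and that there is a duality in finite type. We give a short direct proof. It uses no auxiliary Kac-Moody group, no canonical bases, no shellability and no form of the Poincar\'e conjecture, and it does not assume the case of a single flag variety. Its ingredients are computations in $SL_2$, an explicit product chart, and Brown's collar theorem.
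\end{abstract}

\maketitle

\section{Introduction}

\subsection{Flag varieties}
Let $G$ be a split real Kac-Moody group with opposite Borel subgroups $B^\pm=TU^\pm$, Weyl group $W$ and flag variety $\CB=G/B^+$. Lusztig's monoid $U^-_{\ge 0}\subset U^-$ gives rise to the totally nonnegative flag variety $\CB_{\ge 0}=\overline{U^-_{\ge 0}B^+/B^+}$; see \cite{Lus}. The open Richardson varieties cut $\CB_{\ge 0}$ into pieces, about which the following is known.
\begin{enumerate}
\item The pieces are cells with explicit coordinates \cite{Ri99, MR, BH21}.
\item Their closure relations are given by the Bruhat order \cite{Ri06, BH24}.
\item Their closures are balls \cite{GKL, BH24}.
\item For reductive $G$, they are permuted by a duality of $\CB_{\ge 0}$ \cite{Lus}.
\end{enumerate}

\subsection{Main result}
In \cite{BH22}, Bao and He study the twisted product with $n$ factors
\[
\CZ=\CZ_n=G\times^{B^+}\cdots\times^{B^+}G/B^+ .
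\]
We write its points as $[g_1,\dots,g_n]$ and put $m[g_1,\dots,g_n]=g_1\cdots g_nB^+$. For $v\in W$ and $\ul w=(w_1,\dots,w_n)\in W^n$, the stratum $\OZ_{v,\ul w}$ is defined by the conditions $g_k\in B^+\dot w_kB^+$ and $g_1\cdots g_n\in B^-\dot vB^+$. Set
\[
\CZ_+=\{[p_1,\dots,p_n];\ p_k\in U^-_{\ge 0}\},\qquad \CZ_{\ge 0}=\overline{\CZ_+},\qquad \CZ_{v,\ul w,>0}=\CZ_{\ge 0}\cap\OZ_{v,\ul w}.
\]
Let $m_\ast(\ul w)=w_1\ast\cdots\ast w_n$ be the Demazure product, and order $W^n$ componentwise. Our purpose is to give a simple proof of the main theorem of \cite{BH22}.

\begin{theorem}[Theorems \ref{thm:cell}, \ref{thm:closure}, \ref{thm:manifold} \& Proposition \ref{prop:duality}]\label{main}
The set $\CZ_{v,\ul w,>0}$ is nonempty exactly when $v\le m_\ast(\ul w)$. Assume this, and let $d=\sum_k\ell(w_k)-\ell(v)$.

(1) $\CZ_{v,\ul w,>0}$ is a connected component of $\OZ_{v,\ul w}(\BR)$, and the explicit map \eqref{eq:psi} is a homeomorphism from $\Rp^d$ onto it.

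(2) Its closure is the union of the $\CZ_{v',\ul w',>0}$ with $v\le v'$ and $\ul w'\le\ul w$.

(3) This closure is a compact topological manifold with boundary, and its boundary is the union of all its strata other than $\CZ_{v,\ul w,>0}$.

(4) If $G$ is connected reductive, then $\CZ_{\ge 0}$ has a natural involution which permutes the strata and is Lusztig's duality for $n=1$.
\end{theorem}

The proof in \cite{BH22} builds a larger Kac-Moody group $\tilde G$, the thickening of $G$, and a torus bundle over $\CZ$ inside the flag variety of $\tilde G$. It then applies the results of \cite{BH21, BH24} to $\tilde G$. These rest on the positivity of canonical bases, on shellability and on the generalized Poincar\'e conjecture. The recent work of He and Xie on related spaces \cite{HX1, HX2} also passes through larger Kac-Moody groups.

We work inside $G$ and take none of (1)--(4) for granted, even for $n=1$. Besides the basic structure of Kac-Moody groups, the proof of Theorem \ref{main} quotes two results: Lusztig's rank two statement recalled in \S\ref{sec:monoid}, and the existence of collars in topological manifolds.

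\subsection{Special cases: braid varieties and double flag varieties}
For braid varieties and for $n=2$, Bao and He go on to show that the closures are balls, using the shellability of the face posets. If one admits the generalized Poincar\'e conjecture, then parts (1) and (3) give this for all strata, by a general criterion recorded by Lam \cite[Lemma 2.7]{Lam}.

\begin{theorem}[Theorem \ref{thm:regular}]\label{main2}
For every $n$, the closure of each $\CZ_{v,\ul w,>0}$ is a regular CW complex homeomorphic to a closed ball.
\end{theorem}

This supplement plays no role in the proof of Theorem \ref{main}.

\subsection{Our strategy}
We regard a point of $\CZ$ as a sequence of flags and let $n$ vary. There are three steps.

First we decide when a flag adjacent to the last one can be appended to a totally nonnegative sequence (Proposition \ref{prop:step}). The action of the elements $x_j(a)$ reduces this question to the big cell, where it is easy. The parametrization follows at once. The coordinates are those of Deodhar \cite{De} and Marsh--Rietsch \cite{MR}, and the use of the monoid action to move between cells goes back to Lusztig and Rietsch \cite{Lus, Ri99}.

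Next we cover $\CZ_{\ge 0}$ by charts in which it is a product of $n+1$ subsets of $\CB_{\ge 0}$ (Theorem \ref{thm:product}). For $n=1$ the charts are those of Kazhdan--Lusztig \cite{KL} and Knutson--Woo--Yong \cite{KWY}, and the result is the product structure of \cite{BH24}. We borrow from \cite[\S3]{BH24} the idea of contracting connected components by a torus. For general $n$, a product decomposition with factors in the flag variety of $\tilde G$ appears in \cite[\S3]{BH22}.

Finally, each factor is a cone, and we study its link by induction, following \cite{FS, GKL, BH24}. The last two papers prove that the link is a ball, which is where shellability and the Poincar\'e conjecture enter. We observe that this is unnecessary. The cone over a compact manifold with Euclidean interior is always a manifold with boundary, by the classical trick of straightening a corner (Lemma \ref{lem:cone}).

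\section{Flag varieties and their twisted products}

\subsection{Kac-Moody groups}
Let $G$ be the group of real points of a split minimal Kac-Moody group with symmetrizable Cartan matrix. Fix a pinning $(T,B^\pm,x_i,y_i;\ i\in I)$, and let $T_{>0}$ be the identity component of $T$. From now on varieties are identified with their sets of real points, in the Hausdorff topology, and ind-varieties carry the inductive limit topology.

The spaces we study depend only on the Cartan matrix. So we may assume that the simple roots $\a_i$, and also the simple coroots $\a_i^\vee$, are linearly independent. Fix a cocharacter $\lambda$ of $T$ with $\langle\lambda,\a_i\rangle<0$ for all $i$, and put $\lambda_u=u(\lambda)$ for $u\in W$.

Let $\dot s_i=x_i(-1)y_i(1)x_i(-1)$, and define $\dot w$ by any reduced expression of $w$.\footnote{This is the sign of \cite{MR}. The element written in \cite{BH22} is its inverse. The parametrization requires the present sign, as one sees from $\dot s_1y_2(t)$ in $SL_3$.} We have $x_j(a)y_i(b)=y_i(b)x_j(a)$ for $i\ne j$. For $a,b>0$, matrix multiplication in $SL_2$ gives
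\begin{align}
x_j(a)y_j(b)&=y_j\big(\tfrac{b}{1+ab}\big)\,\a_j^\vee(1+ab)\,x_j\big(\tfrac{a}{1+ab}\big),\label{eq:xy}\\
x_j(a)\dot s_j&=\a_j^\vee(a)\,y_j(a)\,x_j(-1/a).\label{eq:xs}
\end{align}
Let $P_i^\pm\supset B^\pm$ be the minimal parabolic subgroups, with unipotent radicals $U_{P_i^\pm}$. We write $U_\beta$ for the root subgroup of a real root $\beta$.

\begin{lem}\label{lem:key}
Let $u=s_ju'$ with $u'<u$, and let $\beta=u'^{-1}(\a_j)$, a positive root. Then $x_j(a)\,U^-\dot u\subset U^-\dot u'\,T_{>0}U_\beta$ for all $a>0$.
\end{lem}

\begin{proof}
We have $U^-=U_{P_j^-}\,y_j(\BR)$, and $x_j(a)$ normalizes $U_{P_j^-}$. By \eqref{eq:xs}, the element $x_j(a)y_j(c)\dot s_j=x_j(a)\dot s_jx_j(-c)$ lies in $U^-T_{>0}U_{\a_j}$. Now multiply on the right by $\dot u'$.
\end{proof}

\subsection{Flag varieties}\label{sec:flag}
The facts in this subsection and the next two are standard and do not involve positivity. See \cite[Chapters 5--7]{Kum}, and \cite[\S3]{BH24} for (b) in the form used here. Put
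\begin{gather*}
\OB_w=B^+\dot wB^+/B^+,\qquad \OB^v=B^-\dot vB^+/B^+,\qquad \OB_{v,w}=\OB^v\cap\OB_w,\\
\Omega_u=\dot uU^-B^+/B^+,\qquad N_u=\dot uU^-\dot u^{-1},\qquad N_u^\pm=N_u\cap U^\pm .
\end{gather*}

(a) {\it We have $\CB=\bigsqcup_w\OB_w=\bigsqcup_v\OB^v$. The set $\CB_w=\bigsqcup_{w'\le w}\OB_{w'}$ is a projective variety, and $\CB^v=\bigsqcup_{v'\ge v}\OB^{v'}$ is closed.}

(b) {\it The set $\Omega_u$ is open. The map $g\mapsto g\dot uB^+$ gives isomorphisms $N_u\cong\Omega_u$, $N_u^+\cong\OB_u$ and $N_u^-\cong\OB^u$. Multiplication gives isomorphisms $N_u^+\times N_u^-\cong N_u$ and $N_u^-\times N_u^+\cong N_u$.}

(c) {\it For $u\le w$ there is a closed embedding of $\Omega_u\cap\CB_w$ into some $\BR^M$, sending $\dot uB^+$ to $0$, under which $\lambda_u(a)$ acts by $\mathrm{diag}(a^{r_1},\dots,a^{r_M})$ with all $r_j>0$.}

For (c), embed $\CB_w$ projectively using a module of regular dominant highest weight $\mu$, and divide the weight coordinates by the one of weight $u\mu$. In particular $\lambda_u(a)F\to\dot uB^+$ as $a\to0$, for every $F\in\Omega_u$.

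\subsection{Lines}\label{sec:lines}
An {\it $i$-line} is a subset $gP_i^+/B^+$ of $\CB$. We set $y_i(\infty)=\dot s_i$, so that this line consists of the points $gy_i(t)B^+$ with $t\in\BR\cup\{\infty\}\cong\mathbb P^1$. In inequalities, $\infty$ counts as the largest element.

(a) {\it Every $i$-line can be written with $g\in U^-\dot u$ for some $u$ with $u<us_i$. Then $gy_i(t)\in U^-\dot u$ for $t\in\BR$, while $gy_i(\infty)B^+\in\OB^{us_i}$.}

(b) {\it If $\beta\ne\a_i$ is a positive real root, $h\in T_{>0}$ and $b\in U_\beta$, then $hb\,y_i(t)B^+=y_i(ct)B^+$ for all $t\in\BR\cup\{\infty\}$, where $c=\a_i(h)^{-1}>0$.}

Indeed, (a) holds because $u(\a_i)>0$, and (b) because $U_\beta\subset U_{P_i^+}$.

\subsection{Twisted products}\label{sec:twisted}
We identify $[g_1,\dots,g_n]\in\CZ_n$ with $(F_1,\dots,F_n)\in\CB^n$, where $F_k=g_1\cdots g_kB^+$. Thus $G$ acts diagonally and $m$ picks out the last flag. By convention $F_0=B^+$, and $\CZ_0$ is a point with $m(\CZ_0)=\{B^+\}$.

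Let $\OZ_{\ul w}$ be the subset where $g_k\in B^+\dot w_kB^+$ for all $k$, and let $\OZ^v=m^{-1}(\OB^v)$. The sets $\CZ_{\ul w}=\bigsqcup_{\ul w'\le\ul w}\OZ_{\ul w'}$ are projective varieties, and they define the topology of $\CZ$. We call $\ul u\in W^n$ {\it reduced} if $\ell(u_1\cdots u_n)=\sum_k\ell(u_k)$.

(a) {\it The map $(b_k)\mapsto[b_1\dot u_1,\dots,b_n\dot u_n]$ is an isomorphism $\prod_kN^+_{u_k}\cong\OZ_{\ul u}$. If $\ul u$ is reduced, then $m$ is an isomorphism $\OZ_{\ul u}\cong\OB_{u_1\cdots u_n}$.}

\subsection{Positive subexpressions}\label{sec:sub}
Let $(s_{i_1},\dots,s_{i_l})$ be a word, reduced or not. A {\it positive subexpression} for $v$ is a sequence $e=v_{(0)},v_{(1)},\dots,v_{(l)}=v$ such that
\begin{equation}\label{eq:pos}
v_{(j-1)}=\min\{v_{(j)},\,v_{(j)}s_{i_j}\}\qquad\text{for all } j.
\end{equation}
It is clearly unique. By the lifting property, $v\le w\ast s$ is equivalent to $\min\{v,vs\}\le w$. So it exists if and only if $v\le s_{i_1}\ast\cdots\ast s_{i_l}$. The set $J=\{j;\ v_{(j)}=v_{(j-1)}\}$ has $l-\ell(v)$ elements, and the letters outside $J$ form a reduced expression of $v$.

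\subsection{The totally nonnegative monoid}\label{sec:monoid}
The monoid $U^-_{\ge0}$ is generated by the $y_i(t)$ with $t>0$. For a reduced expression $w=s_{i_1}\cdots s_{i_l}$, let $U^-_{w,>0}=y_{i_1}(\Rp)\cdots y_{i_l}(\Rp)$. This is a subset of $B^+\dot wB^+$.

(a) {\it The set $U^-_{w,>0}$ depends only on $w$, and $U^-_{\ge0}=\bigsqcup_wU^-_{w,>0}$.}

Since reduced expressions are connected by braid moves, the first assertion is a statement about reductive groups of semisimple rank two, proved in \cite[\S2]{Lus}. The second follows, because then $U^-_{w,>0}\,y_i(\Rp)=U^-_{w\ast s_i,>0}$.

We call the points of $\CZ_{n,\ge0}$ {\it nonnegative}. For $n=1$ we write $\CB_{\ge0}$ and $\CB_{v,w,>0}$.

\section{The totally positive cells}

\subsection{The big cell}
The action of $T_{>0}$, the deletion of a flag and the repetition of a flag are continuous and preserve the sets $\CZ_{n,+}$. Hence they preserve nonnegativity.

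\begin{lem}\label{lem:basic}
(1) Let $j\in I$. A point $z$ is nonnegative if and only if $x_j(a)z$ is nonnegative for all $a>0$.

(2) $\CZ_{\ge0}\cap\OZ^e=\CZ_+$. Hence $\CZ_{e,\ul w,>0}=\{[p_1,\dots,p_n];\ p_k\in U^-_{w_k,>0}\}$.

(3) $\CZ_{e,\ul w,>0}$ is dense in $\CZ_{\ge0}\cap\OZ_{\ul w}$.
\end{lem}

\begin{proof}
(1) Put $H=T_{>0}\,x_j(\Rp)\subset B^+$. By \eqref{eq:xy}, $HU^-_{\ge0}\subset U^-_{\ge0}H$. Moving an element of $H$ through the entries of $[p_1,\dots,p_n]$, we see that $H$ preserves $\CZ_+$, and so preserves $\CZ_{\ge0}$. For the converse, let $a\to0$.

(2) Since $\OZ^e$ is open and contains $\CZ_+$, it suffices to show that $\CZ_+\cap\CZ_{\ul w}$ is closed in $\OZ^e$ for each $\ul w$. Concatenate reduced expressions of $w_1,\dots,w_n$ into a word $(s_{i_1},\dots,s_{i_l})$. By \S\ref{sec:monoid} (a) and the subword property, $\CZ_+\cap\CZ_{\ul w}$ is the image of $\BR_{\ge0}^l$ under the map that multiplies the $y_{i_j}(t_j)$ within each of the $n$ blocks.

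Let $\chi:U^-\to\BR$ be the sum of the homomorphisms $U^-\to U^-/U_{P_i^-}\cong\BR$, so that $\chi(y_i(t))=t$. Identify $\OB^e$ with $U^-$. Then $\chi\circ m$ is continuous on $\OZ^e$, and it pulls back to $t_1+\cdots+t_l$. So the map $\BR_{\ge0}^l\to\OZ^e\cap\CZ_{\ul w}$ is proper, and its image is closed.

(3) Let $z\in\CZ_{v,\ul w,>0}$ and $s_jv<v$. By (1) and Lemma \ref{lem:key}, $x_j(a)z\in\CZ_{s_jv,\ul w,>0}$ for $a>0$. Let $a\to0$ and use induction on $\ell(v)$.
\end{proof}

\subsection{Adding a flag}

\begin{example}
Let $G=SL_2$ and identify $y_1(t)B^+$ with $t$. Then $\CZ_{n,\ge0}$ is the simplex $\{0\le t_1\le\cdots\le t_n\le\infty\}$.
\end{example}

The same monotonicity governs every line in every flag variety.

\begin{prop}\label{prop:step}
Let $u<us_i$ and $g\in U^-\dot u$, and put $F(t)=gy_i(t)B^+$ for $t\in\BR\cup\{\infty\}$. Let $z\in\CZ_{n,\ge0}$ with $m(z)=F(r)$. Then $(z,F(t))\in\CZ_{n+1}$ is nonnegative if and only if $r\le t$.
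\end{prop}

\begin{proof}
We use induction on $\ell(u)$. Suppose first that $u=e$ and $r<\infty$. By Lemma \ref{lem:basic} (2), $z=[p_1,\dots,p_n]$ with $p_k\in U^-_{\ge0}$ and $p_1\cdots p_n=gy_i(r)$. For finite $t$ we have
\[
(z,F(t))=[p_1,\dots,p_n,y_i(t-r)]\in\OZ^e .
\]
A representative with entries in $U^-$ is unique. So by the same lemma, this point is nonnegative exactly when $y_i(t-r)\in U^-_{\ge0}$, that is, when $t\ge r$. Letting $t\to+\infty$ shows that $(z,F(\infty))$ is nonnegative.

Suppose that $u=e$ and $r=\infty$. The point $(z,F(\infty))$ is obtained by repeating a flag, so it is nonnegative. For finite $t$, the point $(z,F(t))$ lies in $\OZ^e$. It is not in $\CZ_+$, because one of its flags is $F(\infty)\notin\OB^e$. So it is not nonnegative.

Now let $u=s_ju'$ with $u'<u$. Then $u'<u's_i$. The root $\beta=u'^{-1}(\a_j)$ differs from $\a_i$, since $u(\beta)<0<u(\a_i)$. Fix $a>0$. By Lemma \ref{lem:key} and \S\ref{sec:lines} (b), there are $g'\in U^-\dot u'$ and $c>0$ such that
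\[
x_j(a)F(t)=g'y_i(ct)B^+\qquad\text{for all }t\in\BR\cup\{\infty\}.
\]
The point $x_j(a)z$ is nonnegative. By induction, $x_j(a)(z,F(t))$ is nonnegative if and only if $cr\le ct$, that is, $r\le t$. We conclude by Lemma \ref{lem:basic} (1).
\end{proof}

\subsection{Parametrization}\label{sec:param}
Let $\ul w\in W^n$. Choose a reduced expression of each $w_k$, and concatenate these $n$ blocks into a word $\ul s=(s_{i_1},\dots,s_{i_l})$. For $v\le m_\ast(\ul w)$, let $(v_{(j)})$ and $J$ be as in \S\ref{sec:sub}. For $\mathbf t=(t_j)_{j\in J}$ put
\[
g_j=y_{i_j}(t_j)\ \text{ if } j\in J,\qquad g_j=\dot s_{i_j}\ \text{ if } j\notin J,
\]
and let $\gamma_k$ be the ordered product of the $g_j$ in the $k$-th block. Define
\begin{equation}\label{eq:psi}
\psi:\Rp^J\longrightarrow\CZ,\qquad\mathbf t\longmapsto[\gamma_1,\dots,\gamma_n].
\end{equation}
This is the parametrization stated in \cite[\S3]{BH22}.

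\begin{thm}\label{thm:cell}
If $v\not\le m_\ast(\ul w)$, then $\CZ_{v,\ul w,>0}$ is empty. If $v\le m_\ast(\ul w)$, then $\psi$ is a homeomorphism onto $\CZ_{v,\ul w,>0}$, and this set is open and closed in $\OZ_{v,\ul w}$.
\end{thm}

\begin{proof}
By \S\ref{sec:twisted} (a), multiplication within blocks is an isomorphism $\pi:\OZ_{\ul s}\to\OZ_{\ul w}$. It is $B^+$-equivariant and commutes with $m$. We claim that

(a) {\it a point $z\in\OZ_{v,\ul s}$ is nonnegative if and only if $\pi(z)$ is.}

For $v=e$ this is Lemma \ref{lem:basic} (2). If $s_jv<v$, then $x_j(a)z\in\OZ_{s_jv,\ul s}$ for $a>0$ by Lemma \ref{lem:key}. So (a) follows from Lemma \ref{lem:basic} (1) by induction on $\ell(v)$.

We may therefore assume that $\ul w=\ul s$. A point of $\OZ_{\ul s}$ is a sequence $(F_1,\dots,F_l)$ in which $F_{j-1}$ and $F_j$ are distinct points of an $i_j$-line. Suppose that it lies in $\CZ_{v,\ul s,>0}$, and define $u_{(j)}$ by $F_j\in\OB^{u_{(j)}}$. Its initial segments are nonnegative. Since $F_j\ne F_{j-1}$, Proposition \ref{prop:step} shows that $F_{j-1}$ is not the point $t=\infty$ of the $j$-th line. By \S\ref{sec:lines} (a), the sequence $(u_{(j)})$ satisfies \eqref{eq:pos}. Hence $v\le m_\ast(\ul s)$, and $\CZ_{v,\ul s,>0}$ is contained in
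\[
D=\{(F_1,\dots,F_l)\in\OZ_{\ul s};\ F_j\in\OB^{v_{(j)}}\text{ for all }j\}.
\]

Now let $v\le m_\ast(\ul s)$. By \S\ref{sec:lines} (a) and induction on $j$, the points of $D$ are exactly the $[g_1,\dots,g_l]$ with $\mathbf t\in(\BR^\times)^J$, and we have $g_1\cdots g_j\in U^-\dot v_{(j)}$. The parameters are recovered successively and continuously from $y_{i_j}(t_j)B^+=(g_1\cdots g_{j-1})^{-1}F_j$. So $(\BR^\times)^J\cong D$. Apply Proposition \ref{prop:step} successively, with $g=g_1\cdots g_{j-1}$ and $r=0$. It shows that a point of $D$ is nonnegative if and only if all $t_j$ are positive.

Finally, by descending induction on $j$, the set $D$ is cut out in $\OZ_{v,\ul s}$ by the open conditions $F_{j-1}\notin\CB^{v_{(j-1)}s_{i_j}}$. So $\CZ_{v,\ul s,>0}$ is open in $\OZ_{v,\ul s}$. It is closed there by definition.
\end{proof}

Moving $h\in T_{>0}$ through the $g_j$ gives
\begin{equation}\label{eq:torus}
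h\cdot\psi(\mathbf t)=\psi\big((\beta_j(h)^{-1}t_j)_{j\in J}\big),\qquad\text{where }\beta_j=v_{(j-1)}(\a_{i_j})>0.
\end{equation}
Thus $T_{>0}$ acts on each cell by translations in the coordinates $\log t_j$.

\subsection{Removing a flag}
The next lemma plays the role that \cite[Lemma 5.6]{GKL} plays in \cite{BH22}.

\begin{lem}\label{lem:tail}
If $[g_1,\dots,g_n]$ is nonnegative and $g_1\in\dot uU^-$ for some $u\in W$, then $[g_2,\dots,g_n]$ is nonnegative.
\end{lem}

\begin{proof}
On the open set $O_u=\{F_1\in\Omega_u\}$, define $\tau_u[g_1,\dots,g_n]=[g_2,\dots,g_n]$, where $g_1$ is normalized to lie in $\dot uU^-$. This map is continuous and $N_u$-invariant. We show by induction on $\ell(u)$ that it preserves nonnegativity. For $u=e$, it maps $\CZ_{n,+}$ to $\CZ_{n-1,+}$, and we pass to the closure.

Let $u=s_ju'$ with $u'<u$, and let $z\in O_u$ be nonnegative. Then $z'=\dot s_j^{-1}z$ lies in $O_{u'}$, and $\tau_u(z)=\tau_{u'}(z')$. For $a>0$ the point $z_a=\a_j^\vee(a)^{-1}x_j(a)z$ is nonnegative, and by \eqref{eq:xs} it equals $y_j(a)x_j(-1/a)z'$. Since $y_j(a)\in N_{u'}$, for large $a$ we have $z_a\in O_{u'}$ and
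\[
\tau_{u'}(z_a)=\tau_{u'}\big(x_j(-1/a)z'\big).
\]
The left side is nonnegative by induction. The right side tends to $\tau_u(z)$ as $a\to\infty$.
\end{proof}

\section{The product charts}

\subsection{Construction}\label{sec:chart}
Let $\ul u\in W^n$ be reduced and $u=u_1\cdots u_n$. Put
\[
\Omega_{\ul u}=\{[g_1,\dots,g_n];\ g_k\in\dot u_kU^-\}\cong\prod_k\dot u_kU^- .
\]
This is a $T$-stable open subset of $\CZ$ containing $\OZ_{\ul u}$. The sets $\Omega_{\ul u}$ cover $\CZ_{\ge0}$. More precisely:

(a) {\it If $v\le m_\ast(\ul w)$, there is a reduced $\ul v\le\ul w$ with product $v$ such that $\CZ_{v,\ul w,>0}\subset\Omega_{\ul v}$.}

Indeed, in the notation of \S\ref{sec:param}, let $v_k$ be the product of the $s_{i_j}$ with $j\notin J$ in the $k$-th block. By \eqref{eq:torus}, $\lambda(a)\psi(\mathbf t)$ tends to $[\dot v_1,\dots,\dot v_n]\in\Omega_{\ul v}$ as $a\to0$. Since $\Omega_{\ul v}$ is open and $T$-stable, it contains $\psi(\mathbf t)$.

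Let $z=[g_1,\dots,g_n]$ with $g_k\in\dot u_kU^-$, and put $q_n=1$. Using \S\ref{sec:flag} (b), we factor successively for $k=n,n-1,\dots,1$:
\begin{equation}\label{eq:factor}
g_k=b_kc_k\dot u_k,\qquad g_kq_k=q_{k-1}b'_k\dot u_k,\qquad\text{with }\ b_k,b'_k\in N^+_{u_k},\ \ c_k,q_{k-1}\in N^-_{u_k}.
\end{equation}
The second factorization is possible because $q_k\in U^-$. It gives
\begin{equation}\label{eq:m}
g_1\cdots g_n=q_0\,b'_1\dot u_1\cdots b'_n\dot u_n .
\end{equation}
Define
\[
\kappa=\kappa_{\ul u}:\Omega_{\ul u}\longrightarrow\OB_u\times\prod_{k=1}^n\OB^{u_k},\qquad
z\longmapsto\big(b'_1\dot u_1\cdots b'_n\dot u_nB^+;\ c_1\dot u_1B^+,\dots,c_n\dot u_nB^+\big).
\]

\begin{lem}\label{lem:chart}
The map $\kappa$ is an isomorphism, and for all $v$ and $\ul w$ it carries $\OZ_{v,\ul w}\cap\Omega_{\ul u}$ onto $\OB_{v,u}\times\prod_k\OB_{u_k,w_k}$.
\end{lem}

\begin{proof}
By \S\ref{sec:twisted} (a), a point of the target is the same as a choice of all the $b'_k$ and $c_k$. Eliminating $g_k$ from \eqref{eq:factor} gives
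\begin{equation}\label{eq:inverse}
q_{k-1}^{-1}b_k=b'_k\,(\dot u_kq_k^{-1}\dot u_k^{-1})\,c_k^{-1}.
\end{equation}
The right side lies in $N_{u_k}=N_{u_k}^-N_{u_k}^+$. So, starting from $q_n=1$, these equations have a unique solution $(q_{k-1},b_k)$ for $k=n,\dots,1$. This constructs the inverse morphism. The assertion on strata holds because $b_k\in U^+$ in \eqref{eq:factor} and $q_0\in U^-$ in \eqref{eq:m}.
\end{proof}

We call $\dot uB^+,\dot u_1B^+,\dots,\dot u_nB^+$ the {\it base points} of the $n+1$ factors. Given a point $(E_0;E_1,\dots,E_n)$ of the target and $0\le k\le n$, let $z_k\in\Omega_{\ul u}$ be the point whose image has $E_k$ in position $k$ and base points elsewhere.

(b) {\it We have $m(z_0)=E_0$. For $k\ge1$, the entry $g_k\in\dot u_kU^-$ of $z_k$ satisfies $g_kB^+=E_k$.}

For $z_0$ all $c_j$ are trivial. Then \eqref{eq:inverse} shows that all $q_j$ are trivial, and we use \eqref{eq:m}. For $z_k$, all $b'_j$ are trivial, and so are the $c_j$ with $j\ne k$. Then \eqref{eq:inverse} gives $q_n=\cdots=q_k=1$ and $b_k=1$. This proves (b).

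For $n=1$, the map $\kappa_u$ is visibly $T$-equivariant, and (b) says that it is the identity on each of the two axes $\OB_u$ and $\OB^u$.

\subsection{Positivity}

\begin{thm}\label{thm:product}
Let $\ul u$ be reduced with product $u$. For all $v$ and $\ul w$,
\[
\kappa(\CZ_{v,\ul w,>0}\cap\Omega_{\ul u})=\CB_{v,u,>0}\times\prod_k\CB_{u_k,w_k,>0}.
\]
\end{thm}

\begin{proof}
Denote the left side by $Y_{v,\ul w}$, and put $Y=\kappa(\CZ_{\ge0}\cap\Omega_{\ul u})$. The set $Y$ is closed in the target of $\kappa$. By Theorem \ref{thm:cell} and Lemma \ref{lem:chart}, $Y_{v,\ul w}$ is open and closed in $\OB_{v,u}\times\prod_k\OB_{u_k,w_k}$. Hence it is stable under the connected group $T_{>0}^{n+1}$, acting factor by factor.

Let $(E_0;E_1,\dots,E_n)\in Y_{v,\ul w}$. By \S\ref{sec:flag} (c), we can contract all factors but one to their base points. Since $Y$ is closed, the points $z_0,\dots,z_n$ of \S\ref{sec:chart} (b) are nonnegative. Therefore $E_0=m(z_0)\in\CB_{\ge0}$. For $k\ge1$, apply Lemma \ref{lem:tail} to $z_k$ exactly $k-1$ times and keep the first flag of the result. This gives $E_k\in\CB_{\ge0}$. We have shown that $Y_{v,\ul w}$ is contained in the right side.

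The right side is connected by Theorem \ref{thm:cell}, so $Y_{v,\ul w}$ is either empty or equal to it. Take $v=e$ and $\ul w\ge\ul u$. Letting some parameters tend to zero, we see that the closure of $\CZ_{e,\ul w,>0}$ contains $\CZ_{e,\ul u,>0}$, which is a nonempty subset of the open set $\Omega_{\ul u}$. So $Y_{e,\ul w}\ne\emptyset$. Taking the union over all such $\ul w$, we get
\[
Y\supset\CB_{e,u,>0}\times\prod_k(\CB_{\ge0}\cap\OB^{u_k}).
\]
Since $Y$ is closed, Lemma \ref{lem:basic} (3) allows us to replace the first factor by $\CB_{\ge0}\cap\OB_u$. Intersecting with a stratum gives the reverse inclusion.
\end{proof}

\subsection{Closure relations}
For $v\le m_\ast(\ul w)$, set
\[
\CZ_{v,\ul w,\ge0}=\CZ_{\ge0}\cap\CZ_{\ul w}\cap m^{-1}(\CB^v)=\bigsqcup_{v\le v',\ \ul w'\le\ul w}\CZ_{v',\ul w',>0}.
\]
This set is compact, being closed in $\CZ_{\ul w}$.

\begin{thm}\label{thm:closure}
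The closure of $\CZ_{v,\ul w,>0}$ is $\CZ_{v,\ul w,\ge0}$.
\end{thm}

\begin{proof}
We must show that each nonempty $\CZ_{v',\ul w',>0}$ in the union lies in the closure. First let $n=1$. For $v\le u\le w$, Theorem \ref{thm:product} gives $\CB_{v,w,>0}\cap\Omega_u\cong\CB_{v,u,>0}\times\CB_{u,w,>0}$. Both factors are nonempty. Contracting either one to its base point, we find that $\overline{\CB_{v,w,>0}}$ contains $\CB_{v,u,>0}$ and $\CB_{u,w,>0}$. Hence for $v\le v'\le w'\le w$,
\[
\CB_{v',w',>0}\subset\overline{\CB_{v',w,>0}}\subset\overline{\CB_{v,w,>0}}.
\]

For general $n$, choose by \S\ref{sec:chart} (a) a reduced $\ul u\le\ul w'$ with product $v'$ such that $\CZ_{v',\ul w',>0}\subset\Omega_{\ul u}$. By Theorem \ref{thm:product}, what we need is that $\CB_{v',v',>0}\times\prod_k\CB_{u_k,w'_k,>0}$ lies in the closure of $\CB_{v,v',>0}\times\prod_k\CB_{u_k,w_k,>0}$. This follows from the case $n=1$.
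\end{proof}

\section{The manifold property}

In this section, a manifold is a topological manifold with possibly empty boundary, and its interior is the complement of its boundary. A product of manifolds is a manifold, whose interior is the product of the interiors.

\subsection{Cones}
We recall Brown's collar theorem \cite{Br}, of which \cite{Co} gives a short elementary proof.

(a) {\it If $L$ is a compact manifold, there is an embedding $\partial L\times[0,1]\subset L$ which identifies $\partial L\times\{0\}$ with $\partial L$ and in which $\partial L\times[0,1)$ is open.}

The following consequence belongs to the folklore of geometric topology.

\begin{lem}\label{lem:cone}
Let $L$ be a compact manifold whose interior $L^\circ$ is homeomorphic to $\BR^{d-1}$. Then the one-point compactification of $L\times(0,1]$ is a closed $d$-ball, and the added point lies on its boundary.
\end{lem}

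\begin{proof}
Choose a homeomorphism of the square $[0,1]^2$ that fixes the right side pointwise and maps the bottom side onto the union of the bottom and left sides. To obtain one, define it on the perimeter and extend radially. It restricts to a homeomorphism
\[
f:[0,1]\times(0,1]\longrightarrow(0,1]\times(0,1]
\]
which is the identity on $\{1\}\times(0,1]$. Apply $\mathrm{id}_{\partial L}\times f$ on $(\partial L\times[0,1])\times(0,1]$, and the identity on the rest of $L\times(0,1]$. This gives
\[
L\times(0,1]\cong L^\circ\times(0,1]\cong\BR^{d-1}\times[0,\infty).
\]
The last space is a closed $d$-ball with one boundary point removed.
\end{proof}

\subsection{The factors of a chart}
For $v\le u\le w$, put
\[
C^+_{v,u}=\bigsqcup_{v\le x\le u}\CB_{x,u,>0},\qquad C^-_{u,w}=\bigsqcup_{u\le x\le w}\CB_{u,x,>0}.
\]
These are the sets $\CB_{\ge0}\cap\CB^v\cap\OB_u$ and $\CB_{\ge0}\cap\OB^u\cap\CB_w$. Both are $T_{>0}$-stable closed subsets of $\Omega_u\cap\CB_w$. Their {\it top cells} are $\CB_{v,u,>0}$ and $\CB_{u,w,>0}$.

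\begin{prop}\label{prop:slice}
Each of $C^+_{v,u}$ and $C^-_{u,w}$ is a manifold whose interior is its top cell.
\end{prop}

\begin{proof}
Let $C$ be one of these spaces, let $C^\circ$ be its top cell, and let $o=\dot uB^+$. We argue by induction on $d=\dim C^\circ$. If $d=0$, then $C=\{o\}$. Assume that $d\ge1$.

Let $\Rp$ act on $C$ through $\lambda_u$, and embed $C$ in $\BR^M$ as in \S\ref{sec:flag} (c). The norm increases strictly from $0$ to $\infty$ along each nonzero orbit. So if $L$ is the intersection of $C$ with the unit sphere, then $L$ is compact, and
\begin{equation}\label{eq:polar}
C\setminus\{o\}\cong L\times\Rp,\qquad L\cong(C\setminus\{o\})/\Rp .
\end{equation}
Let $P\ne\{o\}$ be a cell of $C$. By \eqref{eq:torus}, $\Rp$ acts on $P$ by translations in logarithmic coordinates, and this action is free by \eqref{eq:polar}. Hence a hyperplane $H_P\cong\BR^{\dim P-1}$ in these coordinates gives an equivariant decomposition $P\cong\Rp\times H_P$. In particular $C^\circ/\Rp\cong\BR^{d-1}$. We claim that

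(a) {\it $L$ is a manifold with interior $C^\circ/\Rp$.}

If $C=C^+_{v,u}$, write $P=\CB_{x,u,>0}$ and put $C'=C^+_{v,x}$. If $C=C^-_{u,w}$, write $P=\CB_{u,x,>0}$ and put $C'=C^-_{x,w}$. In both cases $x\ne u$ and $P\subset\Omega_x$. By Theorem \ref{thm:product} for $n=1$, the chart $\kappa_x$ gives a $T_{>0}$-equivariant homeomorphism
\[
C\cap\Omega_x\cong P\times C',
\]
under which $C^\circ\cap\Omega_x$ corresponds to $P\times C'^\circ$. Dividing by $\Rp$, we see that $P/\Rp$ has an open neighborhood in $L$ homeomorphic to $H_P\times C'$. Its intersection with $C^\circ/\Rp$ corresponds to $H_P\times C'^\circ$. Since $\dim C'^\circ=d-\dim P<d$, the induction hypothesis applies to $C'$. This proves (a).

By (a) and \eqref{eq:polar}, $C\setminus\{o\}$ is a manifold with interior $C^\circ$. The intersection of $C$ with the closed unit ball is a compact neighborhood of $o$, and removing $o$ from it leaves $L\times(0,1]$. By Lemma \ref{lem:cone}, this neighborhood is a closed $d$-ball with $o$ on its boundary.
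\end{proof}

\begin{thm}\label{thm:manifold}
Let $v\le m_\ast(\ul w)$. Then $\CZ_{v,\ul w,\ge0}$ is a compact manifold with interior $\CZ_{v,\ul w,>0}$.
\end{thm}

\begin{proof}
By \S\ref{sec:chart} (a), $\CZ_{v,\ul w,\ge0}$ is covered by the open sets $\Omega_{\ul u}$ with $\ul u\le\ul w$ reduced and $v\le u=u_1\cdots u_n$. For such $\ul u$, Theorem \ref{thm:product} gives
\[
\CZ_{v,\ul w,\ge0}\cap\Omega_{\ul u}\cong C^+_{v,u}\times\prod_kC^-_{u_k,w_k},
\]
and $\CZ_{v,\ul w,>0}\cap\Omega_{\ul u}$ corresponds to the product of the top cells. Apply Proposition \ref{prop:slice}.
\end{proof}

\section{Duality and regularity}

\subsection{The duality map}
Here $G$ is connected reductive and $w_0$ is the longest element of $W$. Let $\iota$ be the automorphism of $G$ that fixes $T$ pointwise and replaces $t$ by $-t$ in all $x_i(t)$ and $y_i(t)$. Lusztig's duality, and its extension to $\CZ$ defined in \cite{BH22}, are
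\[
\phi(gB^+)=\iota(\dot w_0^{-1}g)B^+,\qquad\Phi(F_1,\dots,F_n)=(\phi(F_n),\dots,\phi(F_1)).
\]
Since $\iota(\dot s_i)=\dot s_i^{-1}$ and $w_0=w_0^{-1}$, we have $\iota(\dot w_0)=\dot w_0^{-1}$. So $\phi$ and $\Phi$ are involutions.

\begin{prop}\label{prop:duality}
The involution $\Phi$ preserves $\CZ_{\ge0}$. It maps $\CZ_{v,(w_1,\dots,w_n),>0}$ onto $\CZ_{w_0w_1,(w_0v,\,w_n^{-1},\dots,w_2^{-1}),>0}$.
\end{prop}

The computation below is close to the one in \cite{BH22}. By appending one more flag, we avoid quoting the case $n=1$, which is \cite[Theorem 8.7]{Lus}.

\begin{proof}
The map $\phi$ exchanges $\OB_w$ with $\OB^{w_0w}$ and preserves the relative position of two flags. So $\Phi$ permutes the $\OZ_{v,\ul w}$ as stated, and it remains to prove that $\Phi(\CZ_{\ge0})\subset\CZ_{\ge0}$. By density it suffices to treat $z=(F_1,\dots,F_n)=[p_1,\dots,p_n]$ with all $p_k\in U^-_{w_0,>0}$.

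By Theorem \ref{thm:cell}, $\dot w_0B^+\in\CB_{\ge0}$. Hence $[p_1,\dots,p_n,\dot w_0]$ is a limit of points of $\CZ_{n+1,+}$. As $U^-$ fixes $\dot w_0B^+$, this says that $(F_1,\dots,F_n,\dot w_0B^+)$ is nonnegative. Since $F_1\in\OB_{w_0}=\Omega_{w_0}$, we can write $F_1=\dot w_0qB^+$ with $q\in U^-$. By Lemma \ref{lem:tail}, the point
\[
q^{-1}\dot w_0^{-1}\cdot(F_2,\dots,F_n,\dot w_0B^+)
\]
is nonnegative. Its last flag is $q^{-1}B^+\in\OB^e$. By Lemma \ref{lem:basic} (2), it equals $[q_1,\dots,q_n]$ with $q_k\in U^-_{\ge0}$ and $q_1\cdots q_n=q^{-1}$. Thus
\[
\dot w_0^{-1}F_k=q\,q_1\cdots q_{k-1}B^+=q_n^{-1}\cdots q_k^{-1}B^+\qquad\text{for }1\le k\le n.
\]
Therefore $\Phi(z)=[\iota(q_n)^{-1},\dots,\iota(q_1)^{-1}]$. This lies in $\CZ_+$, because the anti-automorphism $g\mapsto\iota(g)^{-1}$ fixes every $y_i(t)$.
\end{proof}

The proof of Theorem \ref{main} is complete.

\subsection{Regularity theorem}
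We return to an arbitrary $G$. For Theorem \ref{main2} only, we use two further results; see \cite[\S3.2]{GKL} for references.

(a) {\it A closed topological manifold that is homotopy equivalent to a sphere is homeomorphic to that sphere (the generalized Poincar\'e conjecture).}

(b) {\it A compact topological $d$-manifold with boundary $S^{d-1}$ and interior $\BR^d$ is a closed ball.}

\begin{thm}\label{thm:regular}
For $v\le m_\ast(\ul w)$, the space $\CZ_{v,\ul w,\ge0}$ is a regular CW complex homeomorphic to a closed ball.
\end{thm}

\begin{proof}
By Theorems \ref{thm:cell} and \ref{thm:manifold}, $X=\CZ_{v,\ul w,\ge0}$ is a compact manifold with interior $\BR^d$. We may assume that $d\ge1$, and we argue as in \cite[Lemma 2.7]{Lam}. The sets $\partial X\times(0,\varepsilon)$ inside a collar, and the complements of round balls, are two cofinal families of neighborhoods of infinity in $\BR^d$. Within each family the inclusions are homotopy equivalences. Interleaving the two families shows that $\partial X$ is homotopy equivalent to $S^{d-1}$. By (a) and (b), $X$ is a closed ball with interior $\CZ_{v,\ul w,>0}$. The same holds for every cell of $X$, and Theorem \ref{thm:closure} finishes the proof.
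\end{proof}

\end{document}
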